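\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\TG}{\mathsf{TG}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\tup}[1]{\langle #1\rangle}

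\title{Graphs of projective functions at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is consistent, relative to $\ZFC$, that for every $n\geq3$ every
total $\bP^1_n$-function has a $\bS^1_n$ graph. Hoffelner proved this for $n=3$,
and it is false for $n=1,2$. In our first model every partial $\bP^1_n$-function
even extends to a total $\bD^1_n$-function. A second construction combines the
statement about total functions with $\bP^1_n$-reduction at exactly the levels
in a prescribed set, provided this set contains no two consecutive integers. The
proviso is necessary. In particular, the pattern of prewellordering and
reduction given by projective determinacy holds in a ccc extension of $L$.
\end{abstract}

\section{Introduction}

A total function on the reals with a $\bS^1_n$ graph also has a $\bP^1_n$ graph,
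because $f(x)\neq y$ just says that $f$ takes some other value at $x$. We write
$\TG_n$ for the converse:
\begin{quote}
every total $f\colon\Real\to\Real$ whose graph is $\bP^1_n$ has a $\bS^1_n$ graph.
\end{quote}
Hoffelner~\cite{HoTotal} proved that $\TG_3$ is consistent relative to $\ZFC$,
and that it can be combined with $\bP^1_3$-reduction. We obtain the principle at
all possible levels at once, in a form which does not assume totality.

\begin{theorem}\label{thm:main}
There is a ccc extension of $L$ in which the following holds for every $n\geq3$
and every real $a$. Each partial function from $\Real$ to $\Real$ with a
$\Pi^1_n(a)$ graph extends to a total function with a $\Delta^1_n(a)$ graph. In
particular, if $\ZFC$ is consistent, then so is $\ZFC+\forall n\geq3\ \TG_n$.
\end{theorem}

The range of $n$ is optimal, as $\ZFC$ refutes $\TG_1$ and $\TG_2$
(Lemma~\ref{lem:unif}). For partial functions one cannot ask that the graph
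itself be $\bS^1_n$; consider a constant function on a complete $\bP^1_n$ set.

It is natural to try to add $\bP^1_n$-reduction at all levels as well. This is
impossible, since $\bP^1_n$-reduction cannot hold at two consecutive levels
(Lemma~\ref{lem:adjacent}). Our second theorem shows that there is no other
obstruction.

\begin{theorem}\label{thm:pattern}
Let $R\in L$ be a set of integers $\geq3$ with no two consecutive members. There
is a ccc extension of $L$ in which, for every $n\geq3$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every real $a$, each total function with a $\Pi^1_n(a)$ graph has a
$\Sigma^1_n(a)$ graph, so $\TG_n$ holds;
\item if $n\in R$, then $\bP^1_n$ has the prewellordering property, and hence the
reduction property;
\item if $n\notin R$, then $\bP^1_n$-reduction fails.
\end{enumerate}
\end{theorem}

In both models $\bS^1_n$- and $\bP^1_n$-uniformization fail for all $n\geq3$, and
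there is no projective wellorder of the reals. The prewellordering property
passes from $\bP^1_n$ to $\bS^1_{n+1}$ \cite[4B]{Mos}. So if $R$ is the set of odd
numbers $\geq3$, prewellordering and reduction alternate exactly as under
projective determinacy.

The study of these properties by forcing has advanced quickly. Hoffelner forced
$\bP^1_3$-reduction in~\cite{HoRed} and $\bP^1_3$-uniformization in~\cite{HoUnif}.
The work closest to Theorem~\ref{thm:pattern} is~\cite{HoGlobal}. There he forces
over $L$ that $\bS^1_n$-separation holds for all $n\geq3$ simultaneously and, in
separate models, that $\bP^1_n$-uniformization holds for one fixed $n$. He points
out that a global version of the latter could involve at most every other level.
Theorem~\ref{thm:pattern} is such a global version for prewellordering and
reduction. As far as we know, $\TG_n$ was not known to be consistent for any
$n>3$, and $\bP^1_n$-reduction at two levels $n\geq3$ was not known to be
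consistent relative to $\ZFC$ alone.

Our route to $\TG_n$ differs from that of~\cite{HoTotal}, where the values of the
functions are coded one at a time. We use a homogeneous forcing, so that $f(x)$
lies in a set of size $\aleph_1$ which can be recognized from $x$. We also
arrange that $\bS^1_n$ is closed under universal quantification over these sets.
Then $f(x)=y$ holds exactly when all other candidates fail, and this is a
$\bS^1_n$ statement. Closure under bounded quantifiers plays the role which good
wellorders play in~\cite{Addison}. Sections~\ref{sec:coding}
and~\ref{sec:witness} prove Theorem~\ref{thm:main} in this way.

Sections~\ref{sec:derivative} and~\ref{sec:reduction} prove
Theorem~\ref{thm:pattern}, and they rely on several earlier ideas. Norms arise
from a transfinite derivative, as in~\cite{HoRed,HoUnif}. The higher coding
predicates, which are made true by protecting a new real from being coded, are
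those of~\cite{HoMixed,HoGlobal}. We compare submodels of one large generic
extension, as in the work of Harrington and of Kanovei and Lyubetsky~\cite{KL}.
To make the derivatives at different levels compatible we attach ordinals to the
protected reals. The way we change these ordinals is inspired by Steel's
retagging arguments~\cite{Steel}.

\section{Preliminary considerations}

Reals are elements of $\Real=\omega^\omega$, and $\zero$ is the zero sequence. We
code finite tuples of integers and reals, recursively and injectively, by nonzero
elements $\tup{\dots}$ of $2^\omega$. By $\bP^1_0$ we mean the closed sets. We
freely use Shoenfield absoluteness, and the fact that a relation on the reals is
$\Sigma^1_2$ if and only if it is $\Sigma_1$ over $H(\omega_1)$.

The first lemma is a variant of~\cite[Lemma~2.1]{HoTotal}.

\begin{lemma}\label{lem:unif}
Let $n\geq1$ and assume $\TG_n$. Then some $\bP^1_{n-1}$ set has no uniformization
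in $\bP^1_n$ or in $\bS^1_n$. Consequently $n\geq3$, and there is no $\bD^1_n$
wellorder of the reals.
\end{lemma}

\begin{proof}
Take $P\in\bP^1_{n-1}$ whose projection $B$ is not $\bP^1_n$, and such that
$P(x,\zero)$ never holds. Let $h$ uniformize $P$. If the graph of $h$ is
$\bS^1_n$, then it is also $\bP^1_n$, as
\[
 h(x)=y\iff P(x,y)\wedge\forall z\,(h(x)=z\to z=y).
\]
So suppose that it is $\bP^1_n$. Giving $h$ the value $\zero$ outside $B$ produces
a total function with a $\bP^1_n$ graph. By $\TG_n$ the preimage of $\zero$,
which is $\Real\setminus B$, is $\bS^1_n$. This is a contradiction.

If $n\leq2$, then $P$ has a $\bP^1_1$ uniformization by Kond\^o's theorem. Given a
$\bD^1_n$ wellorder, choosing least witnesses gives a $\bP^1_n$ uniformization.
\end{proof}

The next lemma adapts the classical transfer of norms through an existential
quantifier. Its analogue for uniformization is noted in~\cite{HoGlobal}.

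\begin{lemma}\label{lem:adjacent}
If $\bP^1_n$-reduction holds, then $\bS^1_{n+1}$-separation fails, and hence so
does $\bP^1_{n+1}$-reduction.
\end{lemma}

\begin{proof}
Let $U_0,U_1\subseteq\Real^2$ be a universal pair of $\bS^1_{n+1}$ sets, and write
$U_i=\{x:\exists y\,P_i(x,y)\}$ with $P_i\in\bP^1_n$. Let $Q_0,Q_1\in\bP^1_n$ reduce
the sets $\{(x,y_0,y_1):P_i(x,y_i)\}$, $i<2$. Put
\[
 C_0=\{x:\exists y_0\forall y_1\,Q_0(x,y_0,y_1)\},\qquad
 C_1=\{x:\exists y_1\forall y_0\,Q_1(x,y_0,y_1)\}.
\]
These are disjoint $\bS^1_{n+1}$ sets, and $U_i\setminus U_{1-i}\subseteq C_i$.
Suppose that $D\in\bD^1_{n+1}$ contains $C_0$ and misses $C_1$. Choose $e$ such
that the $e$-th sections of $U_0$ and $U_1$ are $\{z:(z,z)\notin D\}$ and its
complement. If $(e,e)\notin D$, then $(e,e)\in U_0\setminus U_1\subseteq D$. If
$(e,e)\in D$, then $(e,e)\in U_1\setminus U_0\subseteq C_1$. Both are impossible.
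\end{proof}

\section{The coding machinery}\label{sec:coding}

By Lemma~\ref{lem:unif}, our coding must not wellorder the reals. We therefore
attach to each real its own family of functions, instead of writing reals into an
ordinal-indexed list of blocks. The method is a variant of almost disjoint coding
with generic families~\cite{JS} (see also~\cite{Harrington}), based on eventually
different forcing~\cite{Miller}. The ground model is $L$, and all extensions
considered are ccc.

Define $g_\gamma\colon2^{<\omega}\to\omega$ for $\gamma<\omega_1$ by recursion in
$L$. Let $\mu_\gamma$ be the least $\mu>\gamma$ such that
$L_\mu\models\mathsf{ZF}^-$ and $(g_\beta)_{\beta<\gamma}\in L_\mu$. Let
$g_\gamma$ be the $<_L$-least function which is Cohen generic over
$L_{\mu_\gamma}$. By the product lemma,
\begin{equation}\label{eq:generic}
 \text{if }\gamma_1<\dots<\gamma_k,\text{ then }(g_{\gamma_1},\dots,g_{\gamma_k})
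 \text{ is Cohen generic over }L_{\mu_{\gamma_1}}.
\end{equation}
The map $\gamma\mapsto g_\gamma$ is $\Sigma_1$ over $H(\omega_1)$ in each of our
extensions. For $x\in2^\omega$ put $g^x_\gamma(k)=g_\gamma(x\res k)$. Write
$w\perp f$ if $w(k)\neq f(k)$ for all but finitely many $k$. Our coding predicate
is the $\Sigma^1_3$ formula
\[
 \Phi(x)\iff\exists w\,\forall\gamma<\omega_1\ (w\perp g^x_\gamma).
\]

For $y\in2^\omega$ and $A\subseteq\omega_1$, the forcing $\QQ(y,A)$ consists of
the pairs $(s,F)$ with $s\in\omega^{<\omega}$ and $F\subseteq A$ finite. We let
$(s',F')\leq(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and
$s'(k)\neq g^y_\gamma(k)$ whenever $\gamma\in F$ and $|s|\leq k<|s'|$. This
forcing is $\sigma$-centered, and the union of the generic stems $s$ is a new
real. A stem can be lengthened without any knowledge of $y$: at position $k$ it
suffices to avoid the finitely many values of the $g_\gamma$, $\gamma\in F$, on
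$2^k$.

We iterate these forcings along well-founded partial orders. This is a standard
device; see for instance~\cite[Section~3]{BCGHP}.

\begin{definition}\label{def:template}
A \emph{template} is a well-founded strict partial order $(I,\lhd)\in L$ together
with a system of names $(\dot y_t,\dot A_t)_{t\in I}\in L$ as follows. Put
$I_t=\{u:u\lhd t\}$. Call $S\subseteq I$ \emph{closed} if $S\in L$ and
$I_t\subseteq S$ for all $t\in S$. The posets $\PP_S$, for closed $S$, are defined
by recursion.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dot y_t$ and $\dot A_t$ are $\PP_{I_t}$-names for an element of $2^\omega$
and a subset of $\omega_1$.
\item A condition in $\PP_S$ is a finite partial function $p$ on $S$, with values
$p(t)=(s^p_t,F^p_t)\in\omega^{<\omega}\times[\omega_1]^{<\omega}$, such that for
each $t\in\dom p$, $p\res I_t$ belongs to $\PP_{I_t}$ and forces
$F^p_t\subseteq\dot A_t$.
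\item $q\leq p$ if $\dom q\supseteq\dom p$ and, for each $t\in\dom p$,
$q\res I_t$ forces $q(t)\leq p(t)$ in $\QQ(\dot y_t,\dot A_t)$.
\end{enumerate}
\end{definition}

We write $\Vdash_S$ for forcing with $\PP_S$. If $G$ is $\PP_I$-generic over $L$,
we put $G_S=G\cap\PP_S$ and $w_t=\bigcup\{s^p_t:p\in G,\ t\in\dom p\}$, and we
write $y_t,A_t$ for the values of the names.

\begin{lemma}\label{lem:basic}
Let $I$ be a template and let $S\subseteq S'$ be closed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\in\PP_{S'}$ and $q\leq p\res S$ in $\PP_S$, then $p$ and $q$ are
compatible in $\PP_{S'}$. Hence $\PP_S$ is a complete suborder of $\PP_{S'}$.
\item $\PP_I$ is ccc. If $t\notin S$, then $w_t\notin L[G_S]$.
\item For all $t$ and $\gamma$, $\gamma\in A_t$ if and only if
$w_t\perp g^{y_t}_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $r=q\cup p\res(S'\setminus S)$. Induction on $t$ shows that
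$r\res I_t$ is a condition below $p\res I_t$ and $q\res I_t$. So $r$ is a
condition below $p$ and $q$.

It follows that if $I_t\subseteq S$ and $t\notin S$, then $\PP_{S\cup\{t\}}$ is
dense in $\PP_S*\QQ(\dot y_t,\dot A_t)$. Listing $I$ along a wellorder extending
$\lhd$ thus presents $\PP_I$ as a finite support iteration of $\sigma$-centered
forcings. Also, if $t\notin S$, then $w_t$ is generic over $L[G_{S\cup I_t}]$. This
gives (ii).

In (iii) the forward direction is a density argument. Suppose $\gamma\notin A_t$
and $(s,F)\in\QQ(y_t,A_t)$. By~\eqref{eq:generic} there are arbitrarily large $k$
such that the values of $g_\gamma$ on $2^k$ are distinct from those of all
$g_\beta$, $\beta\in F$. So $(s,F)$ has an extension whose stem agrees with
$g^{y_t}_\gamma$ at such a $k$.
\end{proof}

In particular $\Phi(y_t)$ holds whenever $A_t=\omega_1$. No other reals are coded
by accident.

\begin{lemma}\label{lem:exact}
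In $L[G]$, if $x\in2^\omega$ and $x\neq y_t$ for all $t\in I$, then $\neg\Phi(x)$.
\end{lemma}

\begin{proof}
Work in $L$. Suppose that $p_0$ forces that $\dot x$ differs from all $\dot y_t$
and that $\dot w$ witnesses $\Phi(\dot x)$. Take a countable $N\prec H(\lambda)$,
for $\lambda$ large, which contains the template, $\dot x$ and $\dot w$. Let
$\delta=N\cap\omega_1$, so that $N\cap H(\omega_1)=L_\delta$. Choose $p\leq p_0$
and $l_0$ with
\begin{equation}\label{eq:avoid}
 p\Vdash\forall k\geq l_0\ \ \dot w(k)\neq g_\delta(\dot x\res k).
\end{equation}
Put $D=N\cap\dom p$ and $E=\{\delta\}\cup\bigcup_{t\in\dom p}(F^p_t\setminus\delta)$.

Choose $p_1\leq p$ and $\sigma\in2^{<\omega}$ such that $p_1$ forces
$\sigma\subseteq\dot x$ and $\sigma\not\subseteq\dot y_t$ for all $t\in D$. After
lengthening stems, we may assume that the stems $s_t=s^{p_1}_t$, $t\in D$, have a
common length $l\geq\max(l_0,|\sigma|)$. Then $p'=p_1$ has the following
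properties.
\begin{enumerate}[label=(\alph*)]
\item $p'\Vdash\sigma\subseteq\dot x$.
\item For $t\in D$ we have $t\in\dom p'$, $s^{p'}_t=s_t$ and
$F^{p'}_t\supseteq F^p_t\cap\delta$.
\item For $t\in D$, $p'\res I_t$ forces that $\sigma\not\subseteq\dot y_t$, and
that $s_t(k)\neq g_\gamma(\dot y_t\res k)$ whenever $\gamma\in F^p_t$ and
$|s^p_t|\leq k<l$.
\end{enumerate}
Clause (c) involves only the finite functions $g_\gamma\res2^{<l}$. So (a)--(c)
can be expressed with parameters from $N$, and we fix $p'\in N$ satisfying them.

Consider tuples $h=(h_\gamma)_{\gamma\in E}$ of functions into $\omega$ with a
common domain of the form $2^{<k}$, such that
$h_\gamma\supseteq g_\gamma\res2^{<l}$. Call $h$ \emph{good} if there are
$q\leq p'$ and $\tau_0\in\dom h_\delta$ of length $k_0\geq l$ such that:
\begin{enumerate}[label=(\alph*),start=4]
\item $q$ forces $\tau_0\subseteq\dot x$ and $\dot w(k_0)=h_\delta(\tau_0)$;
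\item if $t\in D$, $\gamma\in E$, $l\leq k<|s^q_t|$, $\tau\in2^k$ and
$\sigma\not\subseteq\tau$, then $h_\gamma(\tau)$ is defined and differs from
$s^q_t(k)$.
\end{enumerate}
Every such tuple $h$, say with domain $2^{<k_0}$, has a good extension. First
lengthen the stems of $p'$ at the points of $D$ to length $k_0$, avoiding also all
values of $h$. Then extend to a condition $q$ which decides
$\dot x\res k_0=\tau_0$ and $\dot w(k_0)=i$. Note that $\sigma\subseteq\tau_0$.
Put $h_\delta(\tau_0)=i$. At all other new arguments, up to a sufficient height,
use a value which occurs in no stem of $q$.

After indexing $E$ by an integer, the set of good tuples belongs to $N$, hence to
$L_\delta$. By~\eqref{eq:generic}, some initial segment of
$(g_\gamma)_{\gamma\in E}$ is good. By elementarity this has a witness $q\in N$.
Then $\dom q\cap\dom p=D$. Define $r$ on $\dom p\cup\dom q$ by
$r(t)=(s^q_t,F^q_t\cup F^p_t)$ for $t\in D$, and let $r$ agree with $p$ or $q$
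elsewhere.

We check by induction along $\lhd$ that $r$ is a condition below $p$ and $q$. The
only point is that, for $t\in D$, $\gamma\in F^p_t$ and $|s^p_t|\leq k<|s^q_t|$,
the condition $r\res I_t$ forces $s^q_t(k)\neq g_\gamma(\dot y_t\res k)$. For
$k<l$ this follows from (c). For $k\geq l$ and $\gamma<\delta$ it follows from (b)
and $q\leq p'$. For $k\geq l$ and $\gamma\geq\delta$ it follows from (c) and (e).
So $p$ and $q$ are compatible, and (d) contradicts~\eqref{eq:avoid}.
\end{proof}

\section{The witnessing universe}\label{sec:witness}

We define a finite support iteration $(\PP_\alpha)_{\alpha\leq\omega_2}$ over $L$.
Let $W_\alpha=L[G_\alpha]$ be its intermediate models and $\Real_\alpha$ their
sets of reals. Let $\rk(x)$ be the least $\alpha$ with $x\in\Real_\alpha$. Write
$x\preceq y$ for $\rk(x)\leq\rk(y)$, and $x\prec y$ for $\rk(x)<\rk(y)$. Fix an
enumeration $(\chi_e(y,z))_{e<\omega}$ of the $\Sigma^1_3$ formulas.

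In $W_\alpha$, let $X_\alpha$ consist of the following codes, where
$x,y,z\in\Real_\alpha$:
\begin{itemize}
\item $\tup{0,x,y}$, if $x\preceq y$;
\item $\tup{1,x,y}$, if $x\prec y$;
\item $\tup{e+2,x,z}$, if $W_\alpha\models\chi_e(u,z)$ for every $u\preceq x$.
\end{itemize}
At stage $\alpha$ we force with the finite support product of the forcings
$\QQ(c,\omega_1)$, $c\in X_\alpha$. This iterand is defined in $W_\alpha$ from the
sequence $(\Real_\beta)_{\beta\leq\alpha}$ alone.

By induction, $W_\alpha\models\CH$ and $|X_\alpha|=\aleph_1$ for
$\alpha<\omega_2$. Choosing names for enumerations of the $X_\alpha$ presents
$\PP_{\omega_2}$ as the forcing of a template on $\omega_2\times\omega_1$, ordered
by the first coordinate. So, by Lemmas~\ref{lem:basic} and~\ref{lem:exact}, in
$W=W_{\omega_2}$ the predicate $\Phi$ defines $\bigcup_\alpha X_\alpha$. In $W$
each set $\{y:y\preceq x\}$ has size $\aleph_1$, and every set of $\aleph_1$ reals
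has a $\preceq$-upper bound.

\begin{lemma}\label{lem:bounded}
In $W$ the relation $\preceq$ is $\Delta^1_3$. For $n\geq3$, the classes
$\Sigma^1_n$ and $\Pi^1_n$ are closed under the quantifiers $\exists y\preceq x$
and $\forall y\preceq x$.
\end{lemma}

\begin{proof}
We have $x\preceq y\iff\Phi(\tup{0,x,y})\iff\neg\Phi(\tup{1,y,x})$. So it suffices
to show that $\Sigma^1_n$ is closed under $\forall y\preceq x$. For $n=3$ we claim
that
\[
 \forall y\preceq x\ \chi_e(y,z)\iff\Phi(\tup{e+2,x,z}).
\]
If the left side holds, then some $W_\alpha$ contains $x$, $z$ and witnesses for
all these $\aleph_1$ statements. By Shoenfield absoluteness,
$\tup{e+2,x,z}\in X_\alpha$. The converse holds because $\Sigma^1_3$ statements
are upward absolute.

If $n>3$ and $\psi$ is $\Pi^1_{n-1}$, then
\[
 \forall y\preceq x\,\exists u\,\psi\iff
 \exists v\,\forall y\preceq x\,\exists u\preceq v\ \psi .
\]
By induction, the part after $\exists v$ is $\Pi^1_{n-1}$.
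\end{proof}

The next lemma is an instance of the homogeneity of iterations of definable
homogeneous forcings; compare~\cite{DF}.

\begin{lemma}\label{lem:homogeneous}
If a real $y$ is definable in $W$ from a real $x$, then $y\preceq x$.
\end{lemma}

\begin{proof}
Let $H$ be generic for $\QQ(c,\omega_1)$ over some model, with generic real $w$,
and let $(s,F)$ be any condition. Choose $l\geq|s|$ with $(w\res l,F)\in H$, and
choose $(s',F)\leq(s,F)$ with $|s'|=l$. Exchanging $w\res l$ and $s'$ is an
isomorphism between the cones below these two conditions. So $(s,F)$ belongs to a
generic filter which gives the same extension as $H$. The same follows for finite
support products of such forcings.

Let $\alpha=\rk(x)$, and let $p\in\PP_{\omega_2}$ satisfy
$p\res\alpha\in G_\alpha$. We claim that $p$ belongs to a generic $G'$ with
$G'_\alpha=G_\alpha$ and $L[G'_\beta]=W_\beta$ for all $\beta\leq\omega_2$. If
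$p\notin G$, let $\gamma\geq\alpha$ be least with
$p\res(\gamma+1)\notin G_{\gamma+1}$. Replace the generic filter at stage $\gamma$
by one which contains $p(\gamma)$ and still generates $W_{\gamma+1}$ over
$W_\gamma$. By the factor lemma for finite support iterations, the rest of the
forcing is the iteration defined by our recipe in $W_{\gamma+1}$ from
$(\Real_\beta)_{\beta\leq\gamma+1}$. These data have not changed, so we may keep
the old generic filter for the rest. As $p$ has finite support, finitely many
such changes prove the claim.

So whatever such a condition $p$ forces about $x$ is true in $W$. Hence $y(k)=i$
if and only if some $p$ with $p\res\alpha\in G_\alpha$ forces that the real
defined from $x$ has value $i$ at $k$. Thus $y\in W_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in $W$. Let $f$ be a partial function with
$f(x)=y\iff\forall u\,\psi(x,y,u,a)$, where $\psi$ is $\Sigma^1_{n-1}$. Put
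\[
 C(x,v)=\{y:\ y\preceq\tup{x,a}\ \wedge\ \forall u\preceq v\ \psi(x,y,u,a)\}.
\]
This set depends only on $x$ and $\rk(v)$. If $x\in\dom f$, then $f(x)\in C(x,v)$
for every $v$, by Lemma~\ref{lem:homogeneous}. For any $x$ there are only
$\aleph_1$ reals $y\preceq\tup{x,a}$, so we can bound the ranks of counterexamples
$u$ for all those $y$ which have one. Thus $|C(x,v)|\leq1$ for some $v$.

Take such a $v$ of least rank. Let $\bar f(x)$ be the element of $C(x,v)$ if
there is one, and $\zero$ otherwise. Then $\bar f$ is total and extends $f$. By
Lemma~\ref{lem:bounded}, the relations $y\in C(x,v)$, $C(x,v)=\emptyset$ and
$|C(x,v)|\leq1$ are $\Delta^1_n(a)$, and so is
$\forall v'\prec v\ |C(x,v')|>1$. The graph of $\bar f$ is obtained from these by
Boolean operations and one quantifier $\exists v$. It is therefore
$\Sigma^1_n(a)$, and by totality it is $\Delta^1_n(a)$.
\end{proof}

In $W$ disjoint $\bP^1_n$ sets can be separated for $n\geq3$: apply the theorem to
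the function which is constant on each of them, with different values. So
$\bP^1_n$-reduction fails there, and Theorem~\ref{thm:pattern} needs another model.

\section{The derivative operator on templates}\label{sec:derivative}

Fix $R$ as in Theorem~\ref{thm:pattern}. We build one large template in $L$ and
thin it out level by level. A set is \emph{small} if it has size at most
$\aleph_1$.

\subsection*{Nodes and steps}

For $j\geq3$, a \emph{$j$-node}, or node of \emph{level} $j$, is a code
$x=\tup{j,c,a_1,\dots,a_r}$, where $r\geq0$ and $c,a_1,\dots,a_r$ are reals. It is
a \emph{root} if $r=0$. If $j>3$, the \emph{children} of $x$ are the $(j-1)$-nodes
$x\cat a=\tup{j-1,c,a_1,\dots,a_r,a}$ for $a\in\Real$. Define $\Sigma^1_j$
predicates of $j$-nodes by
\[
 \Phi_3(x)\iff\Phi(x),\qquad \Phi_{j+1}(x)\iff\exists a\,\neg\Phi_j(x\cat a).
\]
Each node will have a \emph{value}, which determines whether it is \emph{frozen}.
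In the following table $\infty$ is larger than all ordinals.
\[
\begin{array}{l|l|c|l}
 \text{level }j&\text{possible values}&\text{default}&\text{frozen if}\\ \hline
 j\in R&\omega_j\cup\{\infty\}&\infty&\text{value}\neq\infty\\
 j-1\in R&\omega_{j-1}\cup\{\infty\}&0&\text{value}=\infty\\
 \text{otherwise}&\{0,\infty\}&0&\text{value}=\infty
\end{array}
\]
Frozen $j$-nodes will fail $\Phi_j$. At a level $m\in R$, the value of a node says
at which stage of a derivative this is enforced. At level $m+1$, the value of a
node is a lower bound for the values of its children.

\begin{definition}\label{def:step}
By recursion in $L$, a \emph{step} is a tuple
$t=(I_t,\dot y_t,\dot A_t,\dot v_t,\iota_t)$. Here $I_t$ is a small set of steps
with $I_u\subseteq I_t$ for all $u\in I_t$, and $\iota_t<\omega_2$. The objects
$\dot y_t,\dot A_t,\dot v_t$ are $\PP_{I_t}$-names, the first two as in
Definition~\ref{def:template}. It is forced that $v_t$ assigns to each node in
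$L[G_{I_t}]$ of level $j>3$ a possible value for level $j-1$, and that one of the
following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $y_t=\zero$;
\item $A_t=\omega_1$ and $y_t$ is a $3$-node;
\item $A_t=\omega_1$ and $y_t=\tup{0,x,z}$, where for some closed
$S\subseteq I_t$ we have $x\in L[G_S]$ and $\Real\cap L[G_S]\subseteq L[z]$.
\end{enumerate}
\end{definition}

We use one fixed representative from each class of names which are forced to be
equal. The recursion closes after $\omega_2$ stages. So the steps form a set $I$,
which is a template with $u\lhd t\iff u\in I_t$. Let $G$ be $\PP_I$-generic. If $S$
is small and closed, then $\PP_S$ is small, and up to forced equality there are
only $\aleph_1$ many $\PP_S$-names for reals. If $J$ is closed, every real or
subset of $\omega_1$ in $L[G_J]$ has a $\PP_S$-name for some small closed
$S\subseteq J$.

For $x\in\dom v_t$ put $\val(x\cat w_t)=v_t(x)$. All other nodes, including all
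roots, get the default value. By Lemma~\ref{lem:basic}(ii), the $w_t$ are distinct,
and $w_t\in L[G_S]$ only if $t\in S$. So $\val$ is well defined, and its
restriction to $L[G_S]$ is computed from $S$ and $G_S$. We say that $t$
\emph{activates} a node $x$ if either $x$ has level $3$ and $y_t=x$, or
$x\in\dom v_t$ and $x\cat w_t$ is frozen.

\subsection*{Copies and transfer}

An \emph{isomorphism} is an order isomorphism $\pi\colon S\to S'$ in $L$, between
small closed sets, which recursively sends $\dot y_t,\dot A_t$ to
$\dot y_{\pi t},\dot A_{\pi t}$, up to forced equality. It induces an isomorphism
$\PP_S\cong\PP_{S'}$, by which we identify the two extensions. The common
extension has two value functions, $\val$ from $S$ and $\val'$ from $S'$. We call
$\pi$ a \emph{$k$-isomorphism} if these are forced to agree on all nodes of level
$\leq k$. In that case $t$ and $\pi t$ activate the same nodes of level
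$\leq k+1$. Every isomorphism is a $2$-isomorphism.

Let $\pi\colon S\to S'$ be an isomorphism and let $T\supseteq S$ be small and
closed. For each $t\in T\setminus S$ let $\dot v'_t$ be a modified version of
$\dot v_t$. We extend $\pi$ by recursion to an isomorphism $\pi'\colon T\to T'$,
putting
\[
 \pi't=(\pi'[I_t],\pi'\dot y_t,\pi'\dot A_t,\pi'\dot v'_t,\iota'_t)
\]
with distinct indices $\iota'_t<\omega_2$ not used in $S'$. We call $T'$ a
\emph{copy of $T$ over $\pi$}, and the steps in $T'\setminus S'$ \emph{new}. We
specify a copy by saying which values the new steps give to the nodes of each
level. By choosing the indices large, we can always make the new steps avoid a
prescribed small set.

Let $J\supseteq S$ and $J'\supseteq S'$ be closed. We say that $\pi$
\emph{transfers} a projective formula $\varphi$ \emph{from $J$ to $J'$} if, for all
$q\in\PP_J$ and all tuples $\dot x$ of $\PP_S$-names for reals,
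\[
 q\Vdash_J\varphi(\dot x)\quad\Longrightarrow\quad
 \pi(q\res S)\Vdash_{J'}\varphi(\pi\dot x).
\]
Suppose the identity on $S$ transfers $\varphi$ from $J$ to $J$. Then, for
$x\in L[G_S]$, we have $L[G_J]\models\varphi(x)$ if and only if
$p\Vdash_J\varphi(\dot x)$ for some $p\in G_S$. We then say that the truth of
$\varphi$ in $L[G_J]$ is \emph{computed from $G_S$}.

\begin{lemma}\label{lem:backforth}
Let $\pi,J,J'$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\pi^{-1}$ transfers $\varphi$ from $J'$ to $J$, then $\pi$ transfers
$\neg\varphi$ from $J$ to $J'$.
\item Suppose that for every small closed $T$ with $S\subseteq T\subseteq J$ there
are copies $T'\subseteq J'$ over $\pi$, whose new steps avoid any prescribed small
set, such that $\pi'$ transfers $\psi$ from $J$ to $J'$. Then $\pi$ transfers
$\exists u\,\psi$ from $J$ to $J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
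(i) Suppose $q\Vdash_J\neg\varphi(\dot x)$, while some $r\leq\pi(q\res S)$ forces
$\varphi(\pi\dot x)$ in $\PP_{J'}$. Then $\pi^{-1}(r\res S')$ forces
$\varphi(\dot x)$ in $\PP_J$. It extends $q\res S$, so it is compatible with $q$.
This is a contradiction.

(ii) Suppose $q\Vdash_J\exists u\,\psi(\dot x,u)$, and let $r\leq\pi(q\res S)$ in
$\PP_{J'}$. Choose a small closed $T\subseteq J$ containing $S\cup\dom q$, and a
$\PP_T$-name $\dot u$, with $q\Vdash_J\psi(\dot x,\dot u)$. Let $X\subseteq J'$ be a
small closed set containing $S'\cup\dom r$. Take a copy as in the hypothesis with
$T'\cap X=S'$. Then $\pi'q\Vdash_{J'}\psi(\pi\dot x,\pi'\dot u)$. As
$r\leq\pi(q\res S)=(\pi'q)\res X$, the conditions $r$ and $\pi'q$ are compatible.
So the conditions forcing $\exists u\,\psi(\pi\dot x,u)$ are dense below
$\pi(q\res S)$.
\end{proof}

\subsection*{The derivative}

For $j\geq3$, a step $t$ \emph{obeys rule $j$} if $\PP_I$ forces the following:
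\begin{itemize}
\item if $j-1\in R$: $v_t(x)\geq\val(x)$ for all $j$-nodes $x\in L[G_{I_t}]$;
\item otherwise: $t$ activates no \emph{barred} $j$-node.
\end{itemize}
For $j\notin R$, barred means frozen. For $j\in R$ the notion is defined below. In
both cases of the rule, a step which obeys it activates no barred $j$-node, and a
step which is forced to activate no $j$-node obeys it.

We define decreasing closed sets $I^k$ for $k\geq2$, $k\notin R$. Let $I^2=I$. If
$k\geq3$ and $k-1,k\notin R$, let $I^k$ be the largest closed subset of $I^{k-1}$
whose steps obey rule $k$.

Now let $m\in R$, so that $m-1,m+1\notin R$. Put $\kappa=\omega_m$. Fix a universal
$\Pi^1_m$ formula $\theta$, so that each $\Pi^1_m$ formula $\varphi(\vec x)$ is
provably equivalent to $\theta(\tup{e,\vec x})$ for some $e$. For $i<2$ we call
$c_i(x,y)=\tup{m,\tup{i,x,y}}$ a \emph{comparison root}. We define decreasing
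closed sets $J_\eta$, $\eta\leq\kappa$, and write $M_\eta=L[G_{J_\eta}]$.

Let $J_0$ be the largest closed subset of $I^{m-1}$ whose steps obey rule $m+1$.
Let $0<\eta\leq\kappa$ and $J_{<\eta}=\bigcap_{\zeta<\eta}J_\zeta$. For a real
$x\in L[G_{J_{<\eta}}]$ put
\[
 \rho_\eta(x)=\min\bigl(\{\zeta<\eta:M_\zeta\models\theta(x)\}\cup\{\eta\}\bigr).
\]
An $m$-node $c\in L[G_{J_{<\eta}}]$ is \emph{$\eta$-barred} if one of the
following holds:
\begin{itemize}
\item $\val(c)<\eta$;
\item $c=c_0(x,y)$, $\rho_\eta(x)<\eta$ and $\rho_\eta(x)\leq\rho_\eta(y)$;
\item $c=c_1(x,y)$ and $\rho_\eta(x)<\rho_\eta(y)$.
\end{itemize}
Let $J_\eta$ be the largest closed subset of $J_{<\eta}$ whose steps are forced to
activate no $\eta$-barred $m$-node. Finally put $I^{m+1}=J_\kappa$ and
$\rho=\rho_\kappa$, and call an $m$-node \emph{barred} if it is $\kappa$-barred.

Let $c\in L[G_{J_{<\eta}}]$. If $c$ is $\zeta$-barred for some $\zeta<\eta$, then
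it is $\eta$-barred, and for limit $\eta$ the converse holds. Therefore
$J_\kappa=J_{<\kappa}$, and for every $k\notin R$,
\begin{equation}\label{eq:rules}
 \text{if }I_t\subseteq I^k,\text{ then }t\in I^k\iff
 t\text{ obeys rule }j\text{ for all }3\leq j\leq k.
\end{equation}

A closed set $J\subseteq I^k$ is \emph{$k$-rich} if it contains every $t\in I^k$
such that $I_t\subseteq J$ and $t$ is forced to activate no node of level $>k$. The
set $I^k$ is $k$-rich. By~\eqref{eq:rules}, a $k$-rich set is $k'$-rich for all
$k'<k$ outside $R$. Each $J_\eta$ above is $(m-1)$-rich.

\begin{proposition}\label{prop:transfer}
Let $k\geq2$, $k\notin R$, and let $\pi\colon S\to S'$ be a $k$-isomorphism.
\begin{enumerate}[leftmargin=3em]
\item[\textup{(A$_k$)}] If $S\subseteq I^k$, then $S'\subseteq I^k$.
\item[\textup{(B$_k$)}] If $J\supseteq S$ and $J'\supseteq S'$ are $k$-rich, then
$\pi$ transfers all $\Sigma^1_k$ and $\Pi^1_k$ formulas from $J$ to $J'$.
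\end{enumerate}
\end{proposition}

The rest of this section proves the proposition by induction on $k$. For $k=2$ it
follows from Shoenfield absoluteness. By Lemma~\ref{lem:backforth}(i), it is
always enough to prove (B$_k$) for $\Sigma^1_k$ formulas.

Suppose first that $k\geq3$ and $k-1,k\notin R$. A $k$-isomorphism preserves
obedience to rule $k$, so (A$_k$) follows from (A$_{k-1}$). For (B$_k$) we prove a
stronger, one-sided statement.

\begin{lemma}\label{lem:onesided}
Let $k\geq3$ and $k-1,k\notin R$. Let $\pi\colon S\to S'$ be a
$(k-1)$-isomorphism, and let $J\supseteq S$ and $J'\supseteq S'$ be $k$-rich.
Suppose it is forced that every $k$-node frozen for $\val'$ is frozen for $\val$.
Then $\pi$ transfers all $\Sigma^1_k$ formulas from $J$ to $J'$.
\end{lemma}

\begin{proof}
Given $T\subseteq J$ as in Lemma~\ref{lem:backforth}(ii), copy it over $\pi$,
keeping the values at levels $<k$ and using default values at levels $\geq k$.
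Then $\pi'$ is a $(k-1)$-isomorphism, so $T'\subseteq I^{k-1}$. Corresponding
steps activate the same $k$-nodes, and every $k$-node frozen in $T'$ is frozen in
$T$. So $T'\subseteq I^k$. The new steps activate no node of level $>k$, so
$T'\subseteq J'$. By (B$_{k-1}$), $\pi'$ transfers $\Pi^1_{k-1}$ formulas.
\end{proof}

Now let $k=m+1$ with $m\in R$, and assume (A$_{m-1}$) and (B$_{m-1}$). Write
$\neg\theta(x)$ as $\exists u\,\psi(x,u)$ with $\psi$ a $\Pi^1_{m-1}$ formula. By
(B$_{m-1}$) for identity maps, the models $M_\eta$ agree about $\Pi^1_{m-1}$
statements with common parameters. So $\theta$ is downward absolute between them.

For $\eta\leq\kappa$, an \emph{$\eta$-map} is an $(m-1)$-isomorphism between
subsets of $J_0$ for which it is forced that
$\min(\val(x),\eta)=\min(\val'(x),\eta)$ for all nodes $x$ of levels $m$ and $m+1$.

\begin{lemma}\label{lem:etamaps}
Let $\pi\colon S\to S'$ be an $\eta$-map with $S\subseteq J_\eta$. Then
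$S'\subseteq J_\eta$, and $\pi$ transfers all $\Sigma^1_m$ and $\Pi^1_m$ formulas
from $J_\eta$ to $J_\eta$. If $\eta>0$, then $\rho_\eta\res L[G_S]$ is computed from
$G_S$ and is preserved by $\pi$.
\end{lemma}

\begin{proof}
We use induction on $\eta$. For $\eta=0$, $S'\subseteq J_0$ by definition. Let
$\eta>0$. For each $\zeta<\eta$, $\pi$ is a $\zeta$-map. So $S'\subseteq J_{<\eta}$,
and the truth of $\theta$ in each $M_\zeta$ is computed from $G_S$ and preserved
by $\pi$. This gives the statement about $\rho_\eta$. Hence the same $m$-nodes are
$\eta$-barred on both sides. Corresponding steps activate the same $m$-nodes, so
$S'\subseteq J_\eta$. This argument applies to all $\eta$-maps with domain
contained in $J_\eta$.

Let $S\subseteq T\subseteq J_\eta$ be small and closed. Form the
\emph{$\eta$-copy} of $T$ over $\pi$ as follows. At levels $<m$, keep the values.
At levels $m$ and $m+1$, keep the values below $\eta$ and replace the others by
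$\infty$. At higher levels, use default values. By (A$_{m-1}$),
$T'\subseteq I^{m-1}$.

The new steps obey rule $m+1$. Indeed, if $x$ is an $(m+1)$-node and
$v'_t(x)\neq\infty$, then $\val(x)\leq v_t(x)=v'_t(x)<\eta$, and so
$\val'(x)=\val(x)$. Thus $T'\subseteq J_0$ and $\pi'$ is an $\eta$-map, whence
$T'\subseteq J_\eta$. By (B$_{m-1}$), $\pi'$ transfers $\Pi^1_{m-1}$ formulas. Now
apply Lemma~\ref{lem:backforth}.
\end{proof}

An $(m+1)$-isomorphism preserves obedience to rule $m+1$. If its domain is
contained in $J_\kappa$, it is therefore a $\kappa$-map, by (A$_{m-1}$). So
Lemma~\ref{lem:etamaps} gives (A$_{m+1}$). Next we show that the derivative has
reached a fixed point at stage $\kappa$.

\begin{lemma}\label{lem:fixedpoint}
For every real $x\in M_\kappa$, $M_\kappa\models\theta(x)$ if and only if
$\rho(x)<\kappa$.
\end{lemma}

\begin{proof}
If $\rho(x)<\kappa$, use downward absoluteness. For the converse, let
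$S\subseteq J_\kappa$ be small and closed, let $\dot x$ be a $\PP_S$-name, and let
$p\in\PP_S$ force $\rho(\dot x)=\kappa$. By Lemma~\ref{lem:etamaps} it suffices to
show that $p\Vdash_{J_\kappa}\neg\theta(\dot x)$. We argue in $L$.

For each $\eta<\kappa$ of cofinality $\omega_2$, choose a small closed $T_\eta$
with $S\subseteq T_\eta\subseteq J_\eta$, and a $\PP_{T_\eta}$-name $\dot u_\eta$,
such that $p\Vdash_{J_\eta}\psi(\dot x,\dot u_\eta)$. By the preceding proof, we
may replace $T_\eta$ by its $\eta$-copy over the identity on $S$. By the ccc and
smallness, there is then $\beta_\eta<\eta$ such that the steps in
$T_\eta\setminus S$ are forced to give only values in $\beta_\eta\cup\{\infty\}$
at levels $m$ and $m+1$. At higher levels they give default values.

As $\kappa=\omega_m\geq\omega_3$, Fodor's lemma yields a stationary set on which
$\beta_\eta$ is a constant $\beta$. There are at most $\aleph_{m-1}$ possible
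values below level $m$, ordinals below $\beta$, and indices $\iota$. By
$\mathsf{GCH}$, $\aleph_{m-1}^{\aleph_1}=\aleph_{m-1}$. So each of the $\omega_2$
stages of Definition~\ref{def:step} produces at most $\aleph_{m-1}$ steps over $S$
subject to these restrictions. Thus there are at most $\aleph_{m-1}$ possible
pairs $(T_\eta,\dot u_\eta)$, and one pair $(T,\dot u)$ occurs for unboundedly many
$\eta$. Then $T\subseteq J_{<\kappa}=J_\kappa$, and
$p\Vdash_{J_\kappa}\psi(\dot x,\dot u)$ by (B$_{m-1}$).
\end{proof}

The following lemma is what allows several levels to be treated together. It
says that, at level $m+1$, the value $\infty$ can be imitated by a large ordinal.

\begin{lemma}\label{lem:lowering}
Let $\pi\colon S\to S'$ be an $(m+1)$-isomorphism, and let $T$ be small and closed
with $S\subseteq T\subseteq J_\kappa$. Then there is a copy
$T'\subseteq J_\kappa$ of $T$ over $\pi$ such that $\pi'$ is an $m$-isomorphism
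which preserves $\rho$, and the new steps are forced to activate no node of level
$>m+1$. The new steps can be chosen outside any prescribed small set.
\end{lemma}

\begin{proof}
By closing off in $\omega_1$ stages, find a small closed $U$ with
$T\subseteq U\subseteq J_\kappa$ and the following property: for each
$\PP_U$-name $\dot x$ for a real there is a $\PP_U$-name $\dot u$ with
\begin{equation}\label{eq:witnesses}
 \Vdash_{J_\kappa}\theta(\dot x)\vee\psi(\dot x,\dot u).
\end{equation}
By the ccc there is $\xi$ with $0<\xi<\kappa$ which is forced to exceed all values
$\rho(x)\neq\kappa$ for $x\in L[G_U]$, and all values $\val(x)\neq\infty$ of nodes
$x\in L[G_U]$ of levels $m$ and $m+1$.

Copy $U$ over $\pi$ as follows. At levels $\leq m$, keep the values. At level
$m+1$, replace $\infty$ by $\xi$ and keep the other values. At higher levels, use
default values. Then $\pi'\colon U\to U'$ is an $m$-isomorphism, and the new steps
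activate no node of level $>m+1$. We have $U'\subseteq I^{m-1}$ by (A$_{m-1}$).
Lowering values at level $m+1$ cannot violate rule $m+1$, so $U'\subseteq J_0$.
Thus $\pi'$ is a $\xi$-map. By Lemma~\ref{lem:etamaps}, $U'\subseteq J_\xi$ and
$\pi'$ preserves $\rho_\xi$.

Identify the two extensions. Write $\rho_\eta$ and $\rho'_\eta$ for the functions
computed on the side of $U$ and of $U'$, respectively. We prove by induction on
$\eta\in[\xi,\kappa]$ that:
\begin{enumerate}[label=(\arabic*)]
\item $\rho'_\eta=\rho_\eta$ and $U'\subseteq J_\eta$;
\item if $\rho(x)=\kappa$ on the side of $U$, then $M_\eta\models\neg\theta(x)$ on
the side of $U'$.
\end{enumerate}
Assume this for all $\zeta\in[\xi,\eta)$. Then $U'\subseteq J_{<\eta}$, so
$\rho'_\eta$ is defined, and it is computed from $G_{U'}$ by
Lemma~\ref{lem:etamaps} for the stages below $\eta$. If $\rho(x)<\xi$, then
$\rho'_\eta(x)=\rho(x)$, because $\rho_\xi$ is preserved. Otherwise
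$\rho(x)=\kappa$. Then $\rho'_\xi(x)=\xi$, and (2) for $\zeta\in[\xi,\eta)$ gives
$\rho'_\eta(x)=\eta$. Hence $\rho'_\eta=\rho_\eta$.

The values at level $m$ agree as well, so the same $m$-nodes are $\eta$-barred on
both sides. As $U\subseteq J_\eta$, we get $U'\subseteq J_\eta$. This proves (1).

For (2), let $p\in\PP_U$ force $\rho(\dot x)=\kappa$. By
Lemma~\ref{lem:fixedpoint} and~\eqref{eq:witnesses},
$p\Vdash_{J_\kappa}\psi(\dot x,\dot u)$ for some $\PP_U$-name $\dot u$. By
(B$_{m-1}$), $\pi'p\Vdash_{J_\eta}\psi(\pi'\dot x,\pi'\dot u)$, as required.

Now take $\eta=\kappa$ and restrict $\pi'$ to $T$.
\end{proof}

We can now prove (B$_{m+1}$). Let $J,J'$ be $(m+1)$-rich, and let $\pi$ be an
$(m+1)$-isomorphism from $S\subseteq J$ to $S'\subseteq J'$. For $T\subseteq J$,
the copies given by Lemma~\ref{lem:lowering} lie in $J'$, by richness. They
transfer $\Pi^1_{m-1}$ formulas by (B$_{m-1}$). So $\pi$ transfers $\Sigma^1_m$ and
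$\Pi^1_m$ formulas, by Lemma~\ref{lem:backforth}. Apply this to identity maps with
$J'=J_\kappa$, and use Lemma~\ref{lem:fixedpoint}. We obtain, for every
$(m+1)$-rich $J$ and every real $x\in L[G_J]$,
\begin{equation}\label{eq:norm}
 L[G_J]\models\theta(x)\iff\rho(x)<\kappa.
\end{equation}
The copies of Lemma~\ref{lem:lowering} preserve $\rho$. By~\eqref{eq:norm} for $J$
and $J'$, they transfer $\theta$, and hence all $\Pi^1_m$ formulas. A second
application of Lemma~\ref{lem:backforth} shows that $\pi$ transfers
$\Sigma^1_{m+1}$ formulas. This completes the proof of
Proposition~\ref{prop:transfer}.

\section{Total functions together with reduction}\label{sec:reduction}

Let $J^*$ be the intersection of all the $I^k$, and put
\[
 W^*=L[G_{J^*}].
\]
This is a ccc extension of $L$. By~\eqref{eq:rules}, a step $t$ with
$I_t\subseteq J^*$ belongs to $J^*$ if and only if it obeys all rules. In
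particular $J^*$ is $k$-rich for every $k\geq2$ outside $R$, and it contains every
step over it which is forced to activate no node.

\begin{lemma}\label{lem:decoding}
For every $j$-node $x\in W^*$, $W^*\models\Phi_j(x)$ if and only if $x$ is not
barred.
\end{lemma}

\begin{proof}
We first show that $x$ is activated by a step in $J^*$ if and only if it is not
barred. The forward direction follows from the rules. For the converse, let
$\dot x$ be a $\PP_S$-name for $x$, where $S\subseteq J^*$ is small and closed.
Whether a node of $L[G_S]$ is barred is computed from $G_S$; for levels in $R$
this is Lemma~\ref{lem:etamaps}. So there is a step $t$ with $I_t=S$ which
activates $\dot x$ if $\dot x$ is an unbarred $j$-node, and activates nothing
else. If $j-1\in R$, we let it give the child $x\cat w_t$ the value $\val(x)$,
which is not $\infty$. This step obeys all rules, so it belongs to $J^*$.

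Now use induction on $j$. For $j=3$, apply Lemmas~\ref{lem:basic}(iii)
and~\ref{lem:exact} to the template $J^*$. Let $j>3$. A node which is not a root
is barred exactly when it is frozen. So, by induction, $\Phi_j(x)$ holds if and
only if $x$ has a frozen child in $W^*$. Since $w_t\in W^*$ only for $t\in J^*$,
this means that a step in $J^*$ activates $x$.
\end{proof}

\begin{lemma}\label{lem:pwo}
In $W^*$, $\bP^1_m$ has the prewellordering property for every $m\in R$.
\end{lemma}

\begin{proof}
By~\eqref{eq:norm}, $\theta$ defines the set $\{x:\rho(x)<\omega_m\}$ in $W^*$. By
Lemma~\ref{lem:decoding},
\begin{align*}
 \theta(x)\wedge\rho(x)\leq\rho(y)&\iff\neg\Phi_m(c_0(x,y)),\\
 \theta(x)\wedge\rho(x)<\rho(y)&\iff\neg\Phi_m(c_1(x,y)).
\end{align*}
Both relations are $\Pi^1_m$. So $\rho$ is a $\Pi^1_m$-norm on a universal
$\Pi^1_m$ set.
\end{proof}

\begin{lemma}\label{lem:noreduction}
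In $W^*$, $\bP^1_k$-reduction fails for every $k\geq3$ outside $R$.
\end{lemma}

\begin{proof}
If $k-1\in R$, this follows from Lemmas~\ref{lem:pwo} and~\ref{lem:adjacent}.
Suppose $k-1\notin R$. The root $c=\tup{k+1,\zero}$ is not a comparison root, so it
is not barred. For $i<2$ consider the $\Pi^1_k$ set
\[
 B_i=\{(a_0,a_1):\neg\Phi_k(c\cat a_i)\}.
\]
Suppose that $p\in\PP_{J^*}$ forces that $\bP^1_k$ sets $B_0',B_1'$ reduce
$B_0,B_1$. We may assume that these sets are defined by fixed formulas, and that
$p$ and the names for their parameters come from $\PP_{S_0}$, for a small closed
$S_0\subseteq J^*$.

Choose distinct steps $t_0,t_1,u\in J^*\setminus S_0$ without predecessors, each
with $y=\zero$ and $A=\emptyset$. Let $t_0$ and $t_1$ activate $c$, and let all
other values given by the three steps be default values. Let $\pi$ fix
$S_0\cup\{t_0\}$ and send $t_1$ to $u$. By Lemma~\ref{lem:onesided}, $\pi$
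transfers $\Sigma^1_k$ formulas from $J^*$ to $J^*$.

By Lemma~\ref{lem:decoding}, $p$ forces
$(w_{t_0},w_u)\in B_0\setminus B_1\subseteq B_0'$. If an extension of $p$ forced
$(w_{t_0},w_{t_1})\notin B_0'$, transfer would give an extension of $p$ forcing
$(w_{t_0},w_u)\notin B_0'$. Hence $p$ forces $(w_{t_0},w_{t_1})\in B_0'$. By
symmetry it forces $(w_{t_0},w_{t_1})\in B_1'$, although $B_0'$ and $B_1'$ are
disjoint.
\end{proof}

It remains to treat total functions. The sets $\Real\cap L[z]$ now take the place
of the initial segments of $\preceq$.

\begin{lemma}\label{lem:closure}
In $W^*$, for every $n\geq3$, the class $\Sigma^1_n$ is closed under the quantifier
$\forall y\in\Real\cap L[z]$.
\end{lemma}

\begin{proof}
Let $y^z_\gamma$, $\gamma<\omega_1$, be the canonical enumeration of the reals of
$L[z]$. For a real $w$, let $(w)_\gamma(k)$ be the least $i$ such that
$w\perp g^{\zero}_{\omega\cdot\gamma+2^k3^i}$, or $0$ if there is none. The relation
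\[
 D(w,z,y,u)\iff\exists\gamma<\omega_1\,\bigl(y=y^z_\gamma\wedge u=(w)_\gamma\bigr)
\]
is $\Sigma^1_2$. Every $A\subseteq\omega_1$ in $W^*$ is $A_t$ for some $t\in J^*$
with $y_t=\zero$. So, by Lemma~\ref{lem:basic}(iii), every $\omega_1$-sequence of
reals in $W^*$ has the form $((w)_\gamma)_{\gamma<\omega_1}$. Hence, for a
$\Pi^1_{n-1}$ formula $\psi$,
\[
 \forall y\in\Real\cap L[z]\ \exists u\,\psi\iff
 \exists w\,\forall y\,\forall u\,\bigl(D(w,z,y,u)\to\psi\bigr).
\]
The right side is $\Sigma^1_n$.
\end{proof}

\begin{lemma}\label{lem:certificates}
In $W^*$, for every real $x$ there is $z$ with $\Phi(\tup{0,x,z})$. For any such
$z$, every real which is projectively definable from $x$ belongs to $L[z]$.
\end{lemma}

\begin{proof}
Let $x\in L[G_S]$, where $S\subseteq J^*$ is small and closed. As $\PP_S$ is small,
$G_S$ is coded by a subset of $\omega_1$ in $L[G_S]$. Take $t\in J^*$ with $I_t=S$
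and $y_t=\zero$ such that $\dot A_t$ is a name for this subset. Then
$G_S\in L[w_t]$ by Lemma~\ref{lem:basic}(iii). By Definition~\ref{def:step}(c),
some step $u\in J^*$ with $I_u=S\cup\{t\}$ has $y_u=\tup{0,x,w_t}$ and
$A_u=\omega_1$. So $\Phi(\tup{0,x,w_t})$ holds.

Conversely, suppose $\Phi(\tup{0,x,z})$. By Lemma~\ref{lem:exact},
$\tup{0,x,z}=y_u$ for some $u\in J^*$. So there is a small closed
$S\subseteq J^*$ with $x\in L[G_S]$ and $\Real\cap L[G_S]\subseteq L[z]$. Apply
Proposition~\ref{prop:transfer} to the identity on $S$, for all $k\notin R$. It
shows that the truth in $W^*$ of every projective formula about $x$ is computed
from $G_S$. Hence every real projectively definable from $x$ lies in $L[G_S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Work in $W^*$. Clauses (ii) and (iii) are Lemmas~\ref{lem:pwo}
and~\ref{lem:noreduction}. For (i), let $f$ be total, with
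$f(x)=y\iff\varphi(x,y,a)$ for a $\Pi^1_n$ formula $\varphi$. By
Lemma~\ref{lem:certificates}, there is always a $z$ with
$\Phi(\tup{0,\tup{x,a},z})$, and $f(x)\in L[z]$ for each such $z$. Therefore
$f(x)=y$ if and only if
\[
 \exists z\,\Bigl(\Phi(\tup{0,\tup{x,a},z})\wedge
 \forall y'\in\Real\cap L[z]\ \bigl(y'=y\vee\neg\varphi(x,y',a)\bigr)\Bigr).
\]
This is $\Sigma^1_n(a)$ by Lemma~\ref{lem:closure}.
\end{proof}

\begin{remark}
The continuum is larger than $\aleph_1$ in both models. Collapsing it to
$\aleph_1$ with countable conditions adds no reals and changes no projective set.
So the conclusions of Theorems~\ref{thm:main} and~\ref{thm:pattern} are each also
consistent with $\CH$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Addison}
J.~W. Addison, Some consequences of the axiom of constructibility,
\emph{Fund. Math.} 46 (1959), 337--357.

\bibitem{BCGHP}
T.~Benhamou, J.~Cummings, G.~Goldberg, Y.~Hayut and A.~Poveda,
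Isomorphism classes of generating sets, arXiv:2504.18381.

\bibitem{DF}
N.~Dobrinen and S.-D. Friedman, Homogeneous iteration and measure one covering
relative to HOD, \emph{Arch. Math. Logic} 47 (2008), 711--718.

\bibitem{Harrington}
L.~Harrington, Long projective wellorderings,
\emph{Ann. Math. Logic} 12 (1977), 1--24.

\bibitem{HoRed}
S.~Hoffelner, Forcing the $\Pi^1_3$-reduction property and a failure of
$\Pi^1_3$-uniformization, \emph{Ann. Pure Appl. Logic} 174 (2023), 103292.

\bibitem{HoUnif}
S.~Hoffelner, Forcing the $\Pi^1_n$-uniformization property, arXiv:2103.11748.

\bibitem{HoMixed}
S.~Hoffelner, Forcing upper $\Sigma$-uniformization in the presence of lower
$\Pi$-reduction or uniformization, arXiv:2511.05081.

\bibitem{HoTotal}
S.~Hoffelner, On graphs of total projective functions, arXiv:2605.21184.

\bibitem{HoGlobal}
S.~Hoffelner, Global $\Sigma$-separation and fixed-level $\Pi$-uniformization in
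forcing extensions of $L$, arXiv:2611.37334.

\bibitem{JS}
R.~B. Jensen and R.~M. Solovay, Some applications of almost disjoint sets, in
\emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970,
84--104.

\bibitem{KL}
V.~Kanovei and V.~Lyubetsky, A model in which the Separation principle holds for
a given effective projective Sigma-class, arXiv:2204.03915.

\bibitem{Miller}
A.~W. Miller, Some properties of measure and category,
\emph{Trans. Amer. Math. Soc.} 266 (1981), 93--114.

\bibitem{Mos}
Y.~N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., American Mathematical
Society, 2009.

\bibitem{Steel}
J.~R. Steel, Forcing with tagged trees, \emph{Ann. Math. Logic} 15 (1978), 55--74.

\end{thebibliography}

\end{document}
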